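\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\rd}{{\rm d}}
\newcommand{\rD}{{\rm D}}
\newcommand{\id}{{\rm id}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\em(Step #1)}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\title{The random Arnold Conjecture holds for almost every perturbation}
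\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pelayo and Rezakhanlou conjectured that a stationary ergodic symplectic diffeomorphism of $\bR^{2d}$ with mean displacement zero has infinitely many fixed points almost surely. We prove that every such map with bounded displacement and bounded derivative has a positive density of fixed points after composition with Lebesgue almost every member of a fixed finite dimensional family of small twist maps. The map itself need not be twist, small, quasiperiodic or mixing. For Hamiltonian maps, each of the $2d+1$ Conley--Zehnder indices $-d,\dots,d$ occurs with positive density. We also prove an existence theorem on residually finite covers of all closed symplectic manifolds. An example shows that ``almost every'' cannot be replaced by ``every''.
\end{abstract}

\maketitle

\section{Introduction}

Conley and Zehnder \cite{CZ} proved that a Hamiltonian diffeomorphism of $\bT^{2d}$ has at least $2d+1$ fixed points. Lifted to $\bR^{2d}$, this is a theorem about periodic maps. The present paper studies what remains of it when periodicity is replaced by statistical homogeneity.

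\subsection{From periodic maps to stationary maps}

Pelayo and Rezakhanlou began this program with a random Poincar\'e--Birkhoff theorem on a strip \cite{PR18}. In \cite{PR} they stated a conjecture in every dimension, their \emph{Meta-Goal}: a stationary ergodic symplectic diffeomorphism of $\bR^{2d}$ which is homologous to the identity and has mean displacement zero has infinitely many fixed points almost surely.

They constructed stationary generating functions for twist maps under a spectral condition, and derived formulas of Kac--Rice type for the density of fixed points. Their existence theorems concern quasiperiodic twist maps and small quasiperiodic Hamiltonians. They left open the removal of the twist condition, and the positivity of the density for general laws.

\subsection{The loss of compactness}

On a closed manifold the variational methods of Conley--Zehnder and Floer \cite{Fl} apply to every Hamiltonian, and hence to random ones such as those of \cite{Da}. For a stationary map of $\bR^{2d}$ the Palais--Smale condition fails, since approximate fixed points can escape to infinity. Passing to a limit of translates does not help, because the limit may lie in a set of probability zero. The difficulty is real. In the appendix we construct small smooth stationary Hamiltonians without any periodic orbit, so the conjecture needs a qualification.

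\subsection{Goal of this paper: a random Conley--Zehnder theorem for general laws}

We show that it suffices to qualify the conjecture by the words ``for almost every parameter''. We fix a finite dimensional family of small perturbations, for example trigonometric ones. Then for \emph{every} law with bounded displacement and derivative, the conclusion holds for Lebesgue almost every member of the family. This is typicality in the sense of prevalence \cite{HSY}. For Hamiltonian maps we obtain $2d+1$ families of fixed points, distinguished by their indices, each of positive density.

\subsection{Novelty of the paper: statements and proof techniques}

To our knowledge, no earlier work obtains fixed points for general stationary laws on $\bR^{2d}$. The main idea is as follows. We add a weak confining term to a generating function, so that a min-max value exists. Adding a constant $t$ raises this value by $t$. We add the constant in stages, as $t\chi_1+\dots+t\chi_m$, where $(\chi_i)$ is a partition of unity whose members live on bounded pieces. During stage $i$ we flatten the confining term on the pieces of $\chi_i$, at a negligible cost. The min-max value can then rise only at parameters where a true fixed point exists. Such parameters therefore fill a definite fraction of every cube, and the Lebesgue density theorem gives full measure.

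Several ingredients are borrowed. Differentiating a min-max value in a parameter is Struwe's monotonicity trick \cite{St}. That a spectral invariant cannot move unless an orbit meets the support of the perturbation is the mechanism of the closing lemmas of Irie \cite{Ir} and Asaoka--Irie \cite{AI}. Penalization on noncompact manifolds appears in Benci--Giannoni \cite{BG}. The generating functions and their min-max values are those of Chaperon \cite{Ch} and Viterbo \cite{Vi}. The new step is to combine the partition of unity with the flattening, which removes the penalization without any compactness at infinity.

\subsection{Structure of the paper}

Section~\ref{s2} states the results. Section~\ref{s3} constructs generating functions over large balls. Section~\ref{s4} proves the central estimate, Proposition~\ref{p:finite}. Section~\ref{s5} derives the theorems on $\bR^{2d}$, and Section~\ref{s6} treats covers of closed manifolds. The appendix contains the example without periodic orbits.

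\section{Main results and examples}\label{s2}

\subsection{Stationary symplectic maps}

Write $n=2d$. Let $\cS$ be the set of ${\rm C}^1$ symplectic diffeomorphisms $\Phi$ of $\bR^n$ for which $\Phi-\id$ is bounded. We write $z=(q,p)$ and $\Phi(z)=(Q,P)$. The form
\[
\beta=(P-p)\cdot \rd q-(Q-q)\cdot \rd P
\]
is closed. A primitive $A=A_\Phi$ of $\beta$ is called the \emph{action} of $\Phi$.

We call $\Phi$ \emph{Hamiltonian} if it is the time one map of a function $H(z,t)$ which is continuous together with its first two $z$-derivatives, and for which $\nabla H$ is bounded. In that case we may take
\[
A(z)=\int_0^1\big((p(t)-P)\cdot\dot q(t)-H(z(t),t)\big)\,\rd t .
\]
In particular $A$ is bounded if $H$ is.

Let $(\Omega,\bP)$ be a probability space with a measurable, measure preserving action $\theta$ of $\bR^n$. A random field $f$ is \emph{stationary} if $f(z+b,\omega)=f(z,\theta_b\omega)$. A random $\Phi\in\cS$ is stationary if $\Phi-\id$ is. The \emph{density} of a set $Z\subset\bR^n$ is the limit of $(2\ell)^{-n}\,\#\big(Z\cap[-\ell,\ell)^n\big)$ as $\ell\to\infty$. We allow the value $+\infty$.

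\subsection{The perturbations}

A ${\rm C}^2$ function $g$ on $\bR^n$ with $\sup\|\rD^2g\|<1$ generates a symplectic twist diffeomorphism $\psi_g$ by the rule
\begin{equation}\label{e:twist}
\psi_g(q,p)=(Q,P)\quad\Longleftrightarrow\quad q=Q+g_p(Q,p),\quad P=p+g_Q(Q,p).
\end{equation}

\begin{definition}
An \emph{admissible partition} is a ${\rm C}^2$ map $\chi=(\chi_1,\dots,\chi_m):\bR^n\to[0,1]^m$ with bounded first and second derivatives such that:
\begin{itemize}
\item[(i)] $\chi_1+\dots+\chi_m=1$;
\item[(ii)] for some $D\geq1$, every connected component of every set $\{\chi_i>0\}$ has diameter at most $D$.
\end{itemize}
It is \emph{immersive} if $\rD\chi$ has rank $n$ everywhere.
\end{definition}

Fix $r_0\in(0,1]$ with $r_0\sum_i\sup\|\rD^2\chi_i\|\leq1$. For $a\in\cA:=(-r_0,r_0)^m$ set
\[
g_a=\sum_{i=1}^m a_i\chi_i,\qquad \Phi_a=\psi_{g_a}\circ\Phi .
\]
Then $|g_a|\leq1$ and $\sup\|\rD^2g_a\|<1$, whence $|\nabla g_a|\leq2$. Note that $\Phi_0=\Phi$. When $\chi$ is random, $D$ and $r_0$ are assumed deterministic.

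A fixed point $z$ of $\Phi_a$ is \emph{nondegenerate} if $1$ is not an eigenvalue of $\rD\Phi_a(z)$. If $\Phi$ is Hamiltonian, such a point has a Conley--Zehnder index $\mu(z)$. It is computed along the flow of $H$ followed by the path $\psi_{sg_a}$, $0\leq s\leq1$. With our normalization, nondegenerate critical points of a ${\rm C}^2$-small function have indices in $\{-d,\dots,d\}$.

\subsection{Random Conley--Zehnder Theory: the general case}

\begin{theorem}\label{t:main}
Let $\Phi\in\cS$ be stationary with ergodic law. Assume that $\sup\|\rD\Phi\|<\infty$ almost surely and that $\bE\,\Phi(0)=0$. Let $\chi$ be a stationary, immersive, admissible partition. Then for Lebesgue almost every $a\in\cA$ the following hold almost surely.
\begin{itemize}
\item[(i)] The fixed points of $\Phi_a$ are nondegenerate and have positive density.
\item[(ii)] If $\Phi$ is Hamiltonian with $\nabla H$ stationary, then for every $k\in\{-d,\dots,d\}$ the fixed points of $\Phi_a$ of index $k$ have a positive density $\lambda_k(a)$.
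\end{itemize}
If $\theta$ is ergodic, the densities are deterministic, and they are positive on an open subset of $\cA$ of full measure.
\end{theorem}

Part (i) does not assume that $\Phi$ is homologous to the identity. The bound on $\rD\Phi$, which is also assumed in the generating function theorem of \cite[Section 3]{PR}, serves only to show that the action is sublinear.

When the action is bounded, there is a lower bound which involves nothing else about the law.

\begin{theorem}\label{t:ineq}
In the setting of Theorem~\ref{t:main}(ii), assume that $\sup A-\inf A\leq\alpha$ almost surely. Then for every closed cube $K\subset\cA$ of side $2t$ and every $k\in\{-d,\dots,d\}$,
\[
\frac1{|K|}\int_K\bE\,\lambda_k(a)\,\rd a\ \geq\ c_0\Big(\frac{t}{\alpha+2}\Big)^{2d},
\]
where $c_0>0$ depends only on $d$, $m$ and $D$.
\end{theorem}

Behind Theorem~\ref{t:main} is a deterministic statement which assumes no homogeneity at all.

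\begin{theorem}\label{t:det}
Let $\Phi\in\cS$ satisfy $A(z)=o(|z|)$ as $|z|\to\infty$, and let $\chi$ be an admissible partition. For almost every $a\in\cA$ the set of fixed points of $\Phi_a$ is unbounded. If $\Phi$ is Hamiltonian and $\chi$ is immersive, then for almost every $a$ and every $k\in\{-d,\dots,d\}$ the set of nondegenerate fixed points of index $k$ is unbounded.
\end{theorem}

The exceptional set of parameters can be nonempty.

\begin{proposition}\label{p:example}
For every $d\geq1$ there is a stationary ergodic function $H:\bR^{2d}\to\bR$, bounded together with all its derivatives, such that for every $\delta>0$ the flow of $\delta H$ has neither rest points nor periodic orbits, almost surely.
\end{proposition}

By \cite[Proposition 6.1]{PR} the time one map of $\delta H$ has mean displacement zero, and it is twist for small $\delta$. It satisfies the hypotheses of Theorem~\ref{t:main}, and $a=0$ is exceptional for it.

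\subsection{Beyond tori: covers of closed symplectic manifolds}

Let $M$ be a closed connected symplectic manifold with a compatible metric. Let $\widetilde M\to M$ be a connected Galois cover whose deck group is infinite and residually finite. Examples are all $\bZ^k$-covers with $k\geq1$, and the universal cover when $\pi_1(M)$ is an infinite linear group.

Fix $r>0$ with $4r$ less than the injectivity radius of $M$. Fix a smooth partition of unity $\chi_1,\dots,\chi_m$ on $M$, each member supported in a ball of radius $r$. Lift $g_a=\sum a_i\chi_i$ to $\widetilde M$, let $\phi_a$ be the time one map of its Hamiltonian flow, and set
\[
\cA_M=\big\{a\in(-1,1)^m:\ \sup|\nabla g_a|<r\big\}.
\]

\begin{theorem}\label{t:cover}
Let $H:\widetilde M\times[0,1]\to\bR$ be smooth, with $H$ and $\nabla H$ bounded, and let $\phi^H$ be its time one map. For almost every $a\in\cA_M$ the set of fixed points of $\phi_a\circ\phi^H$ is unbounded.

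Consequently, if $H$ is random with a law invariant under the deck group, then for almost every $a$ there are almost surely infinitely many fixed points, and their expected number in a fundamental domain is positive.
\end{theorem}

This theorem gives existence only. We make no claim about indices in this generality.

\subsection{Examples of stationary partitions}

\begin{example}[Quasiperiodic maps]\label{x:qp}
Let $\Omega=\bT^N$ and $\theta_x\omega=\omega+\Lambda x$, with $\Lambda$ an injective $N\times n$ matrix. Take the $2^{N+1}$ functions
\[
2^{-N-1}\prod_{j=1}^N\big(1\pm\cos2\pi(\omega+\Lambda x)_j\big),\qquad
2^{-N-1}\prod_{j=1}^N\big(1\pm\sin2\pi(\omega+\Lambda x)_j\big),
\]
with all choices of signs. Their sum is $1$. On a connected set where one of them is positive, each $(\Lambda x)_j$ stays in an interval of length $1$. Their span contains the sine and cosine of each $2\pi(\omega+\Lambda x)_j$. So they form an immersive admissible partition. Theorem~\ref{t:main} thus applies to ergodic quasiperiodic maps of any size, with no Diophantine condition, and the perturbed maps have the same frequencies.
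\end{example}

\begin{example}[Arbitrary stationary maps]
Given any $(\Omega,\bP,\theta)$, take its product with $\bT^n$ and use Example~\ref{x:qp} with $N=n$ and $\Lambda$ the identity. The perturbations are then $\bZ^n$-periodic trigonometric polynomials with an independent uniform phase. This single family works for every law covered by Theorem~\ref{t:main}.
\end{example}

\section{Existence of generating functions over large balls}\label{s3}

For $\Phi\in\cS$ set $\kappa=\sup|\Phi-\id|$ and
\[
x(z)=(q,P),\qquad \pi(z)=(P-p,\ q-Q).
\]
Then $\beta=\pi\cdot\rd x$ and $|x(z)-z|\leq|\pi(z)|\leq\kappa$. By \eqref{e:twist},
\begin{equation}\label{e:fix}
\psi_g(\Phi(z))=z\quad\Longleftrightarrow\quad\pi(z)+\nabla g(x(z))=0 .
\end{equation}

\begin{lemma}\label{l:sard}
If $\chi$ is immersive, then for almost every $a\in\cA$ all fixed points of $\Phi_a$ are nondegenerate.
\end{lemma}

\begin{proof}
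The map $\Theta(z,a)=\pi(z)+\nabla g_a(x(z))$ is ${\rm C}^1$, and $\rD_a\Theta$ is onto. So $\Theta^{-1}(0)$ is a ${\rm C}^1$ manifold of dimension $m$. Sard's theorem holds for ${\rm C}^1$ maps between manifolds of equal dimension, so almost every $a$ is a regular value of the projection to $\cA$. For such $a$, the matrix $\rD_z\Theta$ is invertible at every zero. Linearizing \eqref{e:fix} shows that its kernel is the kernel of $\rD\Phi_a(z)-I$.
\end{proof}

On any Euclidean space, $\cB$ denotes the bounded ${\rm C}^2$ functions with bounded gradient. A point $(x,\xi)$ is \emph{fiber critical} for $S$ if $\nabla_\xi S(x,\xi)=0$.

\begin{proposition}\label{p:gf}
Let $\Phi\in\cS$. There is a constant $C_\Phi\geq0$, equal to $0$ if $\Phi$ is Hamiltonian, with the following property. For every $x_0\in\bR^n$ and $R>0$ there are a nondegenerate quadratic form $\fq(\xi)$ on some Euclidean space and a function $S(x,\xi)\in\fq+\cB$ such that:
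\begin{itemize}
\item[(i)] At every fiber critical point with $|x-x_0|\leq3R$,
\[
|S|\leq\alpha(x_0,R):=C_\Phi+\sup_{|z-x_0|\leq3R+\kappa}|A(z)-A(x_0)| .
\]
\item[(ii)] For $a\in\cA$, every critical point $(x,\xi)$ of $S+g_a(x)$ with $|x-x_0|\leq2R$ determines a fixed point $z$ of $\Phi_a$ with $|z-x|\leq2$.
\item[(iii)] If $\Phi$ is Hamiltonian, this critical point is nondegenerate exactly when $z$ is, and then its Morse index is $\ind\fq+d+\mu(z)$.
\end{itemize}
\end{proposition}

\begin{proof}
\step1 We recall Chaperon's construction \cite{Ch}. Let $\Psi$ be joined to the identity by a ${\rm C}^1$-continuous path of symplectic diffeomorphisms supported in a fixed compact set. Subdividing the path gives $\Psi=\psi_{w_N}\circ\dots\circ\psi_{w_1}$, where the $w_j$ are compactly supported ${\rm C}^2$ functions with small Hessians. With indices in $\bZ/(N+1)\bZ$, define
\[
S_\Psi=\sum_{j=0}^Np_j\cdot(q_{j+1}-q_j)+\sum_{j=1}^Nw_j(q_{j+1},p_j).
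\]
Use as coordinates $x=(q_1,p_0)$ and the differences $\xi=\big((q_j-q_1)_{j\neq1},(p_j-p_0)_{j\neq0}\big)$. The first sum is a nondegenerate quadratic form $\fq(\xi)$ of index $dN$, and the second lies in $\cB$.

By \eqref{e:twist}, the equation $\nabla_\xi S_\Psi=0$ says that $(q_{j+1},p_{j+1})=\psi_{w_j}(q_j,p_j)$ for $1\leq j\leq N$. So fiber critical points are parametrized by $z=(q_1,p_1)$, and $(q_0,p_0)=\Psi(z)$. At such a point $x=x(z)$ and $\nabla_xS_\Psi=\pi(z)$, where $x(z)$ and $\pi(z)$ refer to $\Psi$. Hence the value of $S_\Psi$ there is $A_\Psi(z)$ plus a constant.

\step2 Let $\Phi$ be Hamiltonian. Let $\zeta$ be a smooth compactly supported function equal to $1$ on the unit ball, and let $\Psi$ be the time one map of $\zeta(z/r)(H(z,t)-H(0,t))$. The gradient of this Hamiltonian is bounded independently of $r$, and so is $\Psi-\id$. For $r$ large, all points $z$ with $|x(z)-x_0|\leq3R$ therefore lie in a ball of initial points for which the two flows agree. Let $S$ be $S_\Psi$ minus a suitable constant. Then (i) holds, and (ii) follows from \eqref{e:fix} and $|\nabla g_a|\leq2$.

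The function $S_\Psi+g_a$ is the periodic discrete action of the $N+1$ maps $\psi_{g_a},\psi_{w_1},\dots,\psi_{w_N}$. The kernel of its Hessian is the space of periodic solutions of the linearized recursion. When the kernel is trivial, the Morse index equals $d(N+1)+\mu(z)$; see \cite{RS,Ma}. We fix the sign of $\mu$ by this formula. The formula is usually stated for steps close to the identity. To subdivide the step $\psi_{g_a}$, insert trivial steps, each of which adds $d$ to the index. Then deform the linearized steps with their product fixed, which keeps the Hessian nondegenerate. This proves (iii).

\step3 For general $\Phi$ we use the commutator trick from the Whitehead lemma of algebraic $K$-theory. The swap $(z,\tilde z)\mapsto(\tilde z,z)$ of $\bR^n\times\bR^n$ is unitary, so it is the time one map of a quadratic Hamiltonian whose flow preserves balls. Cutting off gives a compactly supported Hamiltonian flow $U_\tau$ such that $U_1$ is the swap on the unit ball. Put $U^r_\tau(y)=rU_\tau(y/r)$ and $G=\Phi\times\id$, and define
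\[
\Psi_\tau=G\circ U^r_\tau\circ G^{-1}\circ(U^r_\tau)^{-1},\qquad0\leq\tau\leq1 .
\]
This is a path as in Step 1. Its endpoint $\Psi$ equals $\Phi\times\Phi^{-1}$ on the ball of radius $r-\kappa$. Moreover $|\Psi-\id|\leq(1+{\rm Lip}\,U_1)\kappa$, independently of $r$.

Write $S_\Psi=S_\Psi(x,\tilde x,\xi)$, and let $S(x,\xi)$ be $S_\Psi(x,0,\xi)$ minus a constant. For $r$ large, every fiber critical point of $S$ with $|x-x_0|\leq3R$ comes from a pair $(z,\tilde z)$ in the ball where $\Psi=\Phi\times\Phi^{-1}$. Thus $|z-x|\leq\kappa$ and $|\tilde z|\leq\kappa$. At this point $x=x(z)$ and $\nabla_xS=\pi(z)$, now for $\Phi$. With a suitable choice of the constant,
\[
S=A_\Phi(z)-A_\Phi(x_0)+A_{\Phi^{-1}}(\tilde z).
\]
So (i) holds with $C_\Phi=\sup_{|\tilde z|\leq\kappa}|A_{\Phi^{-1}}(\tilde z)|$, and (ii) follows from \eqref{e:fix}.
\end{proof}

\section{Fixed points in a large ball}\label{s4}

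Let $\cQ$ be a nondegenerate quadratic form of index $\nu$ on a Euclidean space $Y$, and let $F\in\cQ+\cB$. Then $|\nabla F|\to\infty$ at infinity. For $C$ large, $H_*(Y,\{F\leq-C\};\bZ_2)$ has a single nonzero element. It has degree $\nu$ and is represented by a large disc in a maximal negative subspace of $\cQ$. Let $c(F)$ be the infimum of the levels $\lambda$ for which it has a representative in $\{F\leq\lambda\}$. We use the following standard facts \cite{Cha,Vi}.
\begin{itemize}
\item[(c1)] If $F\leq F'+\lambda$ for a constant $\lambda$, then $c(F)\leq c(F')+\lambda$.
\item[(c2)] If all critical points of $F$ are nondegenerate, then $c(F)$ is the value of $F$ at a critical point of index $\nu$.
\item[(c3)] $c(-F)=-c(F)$.
\end{itemize}

\begin{lemma}\label{l:const}
Let $F\in\cQ+\cB$ and $v\in\cB$. Assume that every critical point of $F$ in $\supp v$ is nondegenerate and has index different from $\nu$. Then $c(F+\sigma v)=c(F)$ for all small $|\sigma|$.
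\end{lemma}

\begin{proof}
The critical set of $F$ is compact. Its part $C_1$ in $\supp v$ consists of isolated critical points, so $C_1$ is finite and the remaining part $C_2$ is compact. Choose a smooth compactly supported $\zeta$ which equals $1$ on an open neighborhood $O$ of $C_2$ and whose support is disjoint from $\supp v$. There is $\sigma_0>0$ such that, for $|\sigma|<\sigma_0$, the critical points of $F+\sigma v$ outside $O$ are the continuations of the points of $C_1$. They avoid $\supp\zeta$, are nondegenerate, and have index different from $\nu$.

Following Marino and Prodi \cite{MP}, put $F_y=F+\zeta\,\langle y,\cdot\rangle$. For small $y$ this function has no critical point in $\supp\zeta\setminus O$. For almost every $y$ its critical points in $O$ are nondegenerate, by Sard's theorem for $\nabla F$. For such $y$ and $|\sigma|<\sigma_0$, all critical points of $F_y+\sigma v$ are nondegenerate, and those of index $\nu$ lie in $O$, where $v=0$. By (c2), the continuous function $\sigma\mapsto c(F_y+\sigma v)$ takes finitely many values. Hence it is constant on $(-\sigma_0,\sigma_0)$. Let $y\to0$ and use (c1).
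\end{proof}

Fix $R\geq D$ and write $B_R$ for the closed ball of radius $R$ about $0$. Let $\eta:\bR^n\to[0,1]$ be a smooth function with
\[
\eta=0\ \text{ on }B_{R/2},\qquad\eta=1\ \text{ outside }B_R,\qquad|\nabla\eta|\leq4/R .
\]
The next lemma is the heart of the paper. Its point is that the confining term $f$ does not enter the definition of $E$.

\begin{lemma}\label{l:stage}
Let $S\in\fq+\cB$, let $g(x)\in\cB$, and let $f(x)$ be a nondegenerate quadratic form in $x$ plus an element of $\cB$. Let $\nu$ be the sum of the indices of the two quadratic forms. Assume that $|\nabla f|\leq L$ on $B_{2R}$. Fix $i$ and $t>0$. Let $E$ be the set of $s\in[0,t]$ for which $S+g+s\chi_i$ has a critical point with $x\in B_{2R}$ that is degenerate or has index $\nu$. Then
\begin{equation}\label{e:stage}
c(S+f+g+t\chi_i-t\eta)\leq c(S+f+g)+|E|+2LD .
\end{equation}
\end{lemma}

\begin{proof}
The set $E$ is closed, hence measurable. Fix $\delta>0$. Only finitely many components $U_1,\dots,U_l$ of $\{\chi_i>0\}$ meet the compact set $B_R\cap\{\chi_i\geq\delta\}$. They lie in $B_{2R}$. The sets $V_j=U_j\cap\{\chi_i\geq\delta\}$ are compact, because $\chi_i=0$ on $\partial U_j$. Choose $x_j\in U_j$ and smooth functions $0\leq\zeta_j\leq1$, compactly supported in $U_j$ and equal to $1$ near $V_j$. Set
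\[
\tilde f=f+\sum_j\zeta_j\,\big(f(x_j)-f\big),\qquad\tilde\chi=\chi_i\sum_j\zeta_j .
\]
Then
\begin{equation}\label{e:flat}
|\tilde f-f|\leq LD,\qquad\chi_i-\eta-\delta\leq\tilde\chi\leq1 .
\end{equation}
No uniform bound on $\nabla\tilde f$ will be needed.

Put $F_s=S+\tilde f+g+s\tilde\chi$. For $x$ near $V_j$, the function $F_s$ differs from $S+g+s\chi_i$ by a constant. Let $v(x)$ be a ${\rm C}^2$ function with $v\geq\tilde\chi-2\delta$ and with support in $\{\tilde\chi\geq\delta\}\subset\bigcup_jV_j$. It is obtained by composing $\tilde\chi$ with a smooth function of one variable. If $s\notin E$, then Lemma~\ref{l:const} applies to $F_s$ and $v$. So for small $\sigma>0$,
\[
c(F_{s+\sigma})\leq c(F_s+\sigma v)+2\delta\sigma=c(F_s)+2\delta\sigma .
\]
The function $s\mapsto c(F_s)$ is $1$-Lipschitz, and its derivative is at most $2\delta$ almost everywhere outside $E$. Hence $c(F_t)\leq c(F_0)+|E|+2\delta t$. With \eqref{e:flat} and (c1), this gives \eqref{e:stage} up to an error $3\delta t$. Let $\delta\to0$.
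\end{proof}

\begin{definition}
If $\Phi$ is Hamiltonian, fix $k\in\{-d,\dots,d\}$ and call a fixed point of $\Phi_a$ \emph{relevant} if it is degenerate or has index $k$. Otherwise, call every fixed point relevant.
\end{definition}

\begin{proposition}\label{p:finite}
Let $\Phi\in\cS$, let $\chi$ be admissible, and let $K\subset\cA$ be a closed cube of side $2t$. Assume that
\begin{equation}\label{e:R}
R\geq2560\,m^2D\,\frac{\alpha(x_0,R)+2}{t}.
\end{equation}
Let $G$ be the closed set of $a\in K$ for which $\Phi_a$ has a relevant fixed point $z$ with $|z-x_0|\leq3R$. Then
\[
|G|\geq\frac{|K|}{m\,2^{m+1}} .
\]
\end{proposition}

\begin{proof}
Take $S$ from Proposition~\ref{p:gf}, translate coordinates so that $x_0=0$, and write $\alpha=\alpha(x_0,R)$. Note that $t\leq1$, so $R\geq\max(D,2)$. Split $x=(x',x'')$, with $\dim x''=d+k$ in the Hamiltonian case and arbitrarily otherwise.

\step1 We choose the confining term. Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Since $\xi$ is bounded on the set of fiber critical points, $|S|$ is bounded there by a constant $C_S$. By Proposition~\ref{p:gf}(i), at every fiber critical point
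\[
|S|<b(x):=\alpha+1+C_S\,\vartheta(|x|/R).
\]
Put $\e=t/(40mD)$ and, for $0\leq T\leq\e R/4$,
\[
f_T(x)=\frac\e R\big(|x'|^2-|x''|^2\big)+C_S\big(\vartheta(|x'|/R)-\vartheta(|x''|/R)\big)-T\eta(x).
\]
Then $|\nabla f_T|\leq5\e$ on $B_{2R}$, and $0\leq T\eta\leq\e|x|^2/R$. We claim that
\begin{equation}\label{e:bounds}
|c(S+f_T+g_a)|\leq\alpha+2\qquad(a\in\cA).
\end{equation}

Represent the min-max class by a large closed disc in the subspace where $x'=0$ and $\xi$ lies in the negative space of $\fq$. Move this disc by the flow of $-\nabla_\xi S$, keeping $x$ fixed. The function $S+f_T+g_a$ does not increase, so the class is unchanged. Along each trajectory, $S$ tends to $-\infty$ or to its value at a fiber critical point. By compactness of the disc, after a finite time $S<b(x)$ on all of it. Therefore
\[
c(S+f_T+g_a)\leq\sup_{x'=0}(b+f_T+g_a)\leq\alpha+2 .
\]
The same argument for $-(S+f_T+g_a)$, together with (c3), gives
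\[
c(S+f_T+g_a)\geq\inf_{x''=0}(-b+f_T+g_a)\geq-\alpha-2 .
\]

\step2 Write $K=a^0+[0,2t]^m$ and let $a\in a^0+[0,t]^m$. For $1\leq i\leq m$ and $0\leq s\leq t$ put
\[
a(i,s)=a+t(e_1+\dots+e_{i-1})+se_i\in K,\qquad E_i=\{s\in[0,t]:a(i,s)\in G\}.
\]
Set $\gamma(T)=c(S+f_T+g_a)$, and suppose that $T+mt\leq\e R/4$. Apply Lemma~\ref{l:stage} for $i=1,\dots,m$, with $f=f_{T+(i-1)t}$ and $g=g_{a(i,0)}$. By Proposition~\ref{p:gf}(ii) and (iii), the set $E$ of the lemma is contained in $E_i$. Since $\sum_i\chi_i=1$, we have $g_{a(m,t)}=g_a+t$. Adding the $m$ inequalities gives
\begin{equation}\label{e:loop}
t+\gamma(T+mt)\leq\gamma(T)+\sum_{i=1}^m|E_i|+10mD\e .
\end{equation}
The last term equals $t/4$. Let $J=\lfloor\e R/(4mt)\rfloor=\lfloor R/(160m^2D)\rfloor$. By \eqref{e:R}, $J\geq8(\alpha+2)/t$. Sum \eqref{e:loop} over $T=0,mt,\dots,(J-1)mt$ and use \eqref{e:bounds}. The result is
\begin{equation}\label{e:half}
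\sum_{i=1}^m|E_i|\geq\frac{3t}4-\frac{2(\alpha+2)}J\geq\frac t2 .
\end{equation}

\step3 Integrate \eqref{e:half} over $a\in a^0+[0,t]^m$. For fixed $i$ and $s$, the map $a\mapsto a(i,s)$ is a translation. By Fubini's theorem, $mt|G|\geq t^{m+1}/2$. Since $|K|=(2t)^m$, the proof is complete.
\end{proof}

\section{The density of fixed points}\label{s5}

\subsection{Proof of Theorem~\ref{t:det}}

For $j\geq1$, let $N_j$ be the Borel set of $a\in\cA$ for which $\Phi_a$ has no relevant fixed point with $|z|\geq j$. Let $K\subset\cA$ be a closed cube, and take $x_0$ with $|x_0|=4R$. Since $A$ is sublinear, $\alpha(x_0,R)=o(R)$. So \eqref{e:R} holds for some $R\geq j$, and Proposition~\ref{p:finite} gives
\[
|K\setminus N_j|\geq\frac{|K|}{m\,2^{m+1}} .
\]
As $K$ is arbitrary, $N_j$ has no Lebesgue density point, so it is a null set. Thus for almost every $a$ the relevant fixed points form an unbounded set. In the Hamiltonian case this holds for every $k$. If $\chi$ is immersive, Lemma~\ref{l:sard} excludes degenerate fixed points for almost every $a$. \qed

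\subsection{Mean displacement and the action}

The next lemma is the stationary form of the classical relation between flux and mean rotation vector. For twist maps, a version of it is contained in \cite[Section 3]{PR}.

\begin{lemma}\label{l:flux}
Under the hypotheses on $\Phi$ in Theorem~\ref{t:main}, $A(z)=o(|z|)$ almost surely.
\end{lemma}

\begin{proof}
Write $u=\Phi-\id=(u',u'')$ and $\varpi=\rd q\wedge\rd p$. By ergodicity, $u$ and $\rD u$ have deterministic bounds. All forms below are continuous and stationary in $z$. They are bounded, and their distributional differentials are continuous and bounded. The Leibniz rule and Stokes' theorem hold for such forms, by mollification.

Define $F(z,\tau)=z+\tau u(z)$ on $\bR^n\times[0,1]$. We have $\beta=u''\cdot\rd q-u'\cdot\rd p-u'\cdot\rd u''$ and $\rd\beta=0$. A direct expansion gives
\[
F^*\varpi=\varpi-\rd\tau\wedge\beta+\rd\Gamma,\qquad\Gamma=(\tau^2-\tau)\,u'\cdot\rd u''+\tau\,(u'\cdot u'')\,\rd\tau .
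\]
The pullback of $\Gamma$ to the slices $\tau=0$ and $\tau=1$ vanishes.

Let $\ell$ be a linear function on $\bR^n$. For degree reasons $(F^*\varpi)^d\wedge F^*\rd\ell=0$. Hence the form
\[
\Xi=(\varpi-\rd\tau\wedge\beta)^d\wedge\big(\rd\ell+\rd(\tau\,\ell(u))\big)
\]
equals $\rd(\Gamma\wedge\Xi')$ for a bounded stationary form $\Xi'$. Apply Stokes' theorem on the product of a large cube with $[0,1]$, take expectations, and divide by the volume. We find that the average of $\bE\,\Xi$ over $\tau$ is zero. On the other hand,
\[
\Xi=\ell(u)\,\varpi^d\wedge\rd\tau-d\,\rd\tau\wedge\beta\wedge\varpi^{d-1}\wedge\big(\rd\ell+\tau\,\rd(\ell(u))\big).
\]
The form $\beta\wedge\rd(\ell(u))=-\rd(\ell(u)\beta)$ has expectation zero, and $\bE\,u=0$ by assumption. Therefore $(\bE\beta)\wedge\varpi^{d-1}\wedge\rd\ell=0$ for every $\ell$, which forces $\bE\beta=0$.

The functions $z\mapsto(A(Rz)-A(0))/R$ are uniformly Lipschitz. By the Ergodic Theorem, their differentials almost surely converge weakly to $\bE\beta=0$ as $R\to\infty$. So the functions converge to $0$ locally uniformly.
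\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

By Lemma~\ref{l:flux}, Theorem~\ref{t:det} and Lemma~\ref{l:sard} apply to almost every realization. The events in their conclusions are jointly measurable in $(a,\omega)$. Indeed, the number of nondegenerate fixed points of a given index in an open set is lower semicontinuous in the data, and having a degenerate fixed point in a closed ball is a closed condition.

Let $Z$ be the set of nondegenerate fixed points of $\Phi_a$, or the subset of those of index $k$ in case (ii). By Fubini's theorem, for almost every $a$, almost surely all fixed points are nondegenerate and $Z\neq\varnothing$.

The random set $Z$ is stationary. Apply the Ergodic Theorem for $\bZ^n$ to $\#(Z\cap[0,1)^n)$, truncating if its mean is infinite. The density $\lambda\in[0,\infty]$ exists almost surely and is the conditional expectation of this variable given the invariant events. On the invariant event $\{\lambda=0\}$, every lattice cube almost surely contains no point of $Z$. Hence $\lambda>0$ almost surely.

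Suppose that $\theta$ is ergodic. Then $\lambda$ is deterministic, and it is positive exactly when $\bP(Z\neq\varnothing)>0$. Nondegenerate fixed points persist, with their indices, under small changes of $a$. By Fatou's lemma the condition $\bP(Z\neq\varnothing)>0$ is open in $a$. \qed

\subsection{Proof of Theorem~\ref{t:ineq}}

Here $\alpha(0,R)\leq\alpha$ for all $R$. Take $R=2560\,m^2D(\alpha+2)/t$. Let $N(a)$ be the number of nondegenerate fixed points of $\Phi_a$ of index $k$ in $B_{3R}$. By Proposition~\ref{p:finite} and Lemma~\ref{l:sard}, almost surely
\[
\int_KN(a)\,\rd a\geq\frac{|K|}{m\,2^{m+1}} .
\]
By stationarity, $\bE N(a)=|B_{3R}|\,\bE\lambda_k(a)$. Taking expectations proves the theorem. \qed

\section{Hamiltonian ODEs on covers of closed manifolds}\label{s6}

We now replace min-max values by Floer theoretic spectral invariants. On every closed symplectic manifold, the fundamental class assigns a number $c(\mathcal H)$ to each smooth $1$-periodic Hamiltonian $\mathcal H$. With a suitable sign convention it has the following properties. See \cite{Oh,FOOO} for the construction and for (s1) and (s2), \cite{Us08} for (s3), and \cite{Us10} for (s4).
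\begin{itemize}
\item[(s1)] $c(\mathcal H)-c(\mathcal H')\leq\int_0^1\max(\mathcal H_\tau-\mathcal H'_\tau)\,\rd\tau$.
\item[(s2)] $c$ is unchanged by reparametrization of time.
\item[(s3)] If $\mathcal H$ is nondegenerate, then $c(\mathcal H)$ is the action of a capped contractible $1$-periodic orbit. These actions form a countable set.
\item[(s4)] If $\mathcal H$ is autonomous and has no nonconstant periodic orbit of period at most $1$, then $c(\mathcal H)=\max\mathcal H$.
\end{itemize}

\subsection{Proof of Theorem~\ref{t:cover}}

Fix $x_0\in\widetilde M$, a large $R$, and a closed cube $K\subset\cA_M$ of side $2t$. Let $G$ be the set of $a\in K$ for which $\phi_a\circ\phi^H$ has a fixed point within distance $2R$ of $x_0$. Constants $C$ below depend only on $M$, $r$ and $\chi$.

\step1 Let $\kappa=\sup|\nabla H|$. By residual finiteness, the ball of radius $3R+\kappa$ about $x_0$ embeds in a finite intermediate cover $M'$ of $M$. Let $H'$ be a Hamiltonian on $M'$ which equals $H$ on the ball of radius $2R+\kappa$ and satisfies $|H'|\leq\sup|H|$. Let $\varrho\geq0$ be smooth, with integral $1$ and support in $(0,1/2)$. For $F\in{\rm C}^\infty(M')$ define
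\[
\mathcal H_F(x,\tau)=\varrho(\tau)H'\Big(x,\int_0^\tau\varrho\Big)+\varrho(\tau-\tfrac12)F(x),\qquad\fc(F)=c(\mathcal H_F).
\]
This Hamiltonian runs the flow of $H'$ and then that of $F$. By (s1), $\fc$ satisfies (c1). By (s1) and (s2), $|\fc(F)-c(F)|\leq\sup|H|$.

Choose a smooth $\eta:M'\to[0,1]$ with $\eta(x_0)=0$, with $\eta=1$ outside the ball of radius $R$, and with $|\nabla\eta|+|\nabla^2\eta|\leq C/R$. It is obtained by averaging a truncated distance function with the lifted partition of unity.

Let $\e>0$ be small and $0\leq T\leq\e R$. An orbit of $-T\eta$ of period at most $1$ stays in one chart of a fixed atlas lifted from $M$. There the vector field has Lipschitz constant at most $C\e<1$, so the orbit is constant. By (s4), $c(-T\eta)=0$. Hence
\begin{equation}\label{e:bounds2}
|\fc(-T\eta+g_a)|\leq\sup|H|+1 .
\end{equation}

\step2 We prove the analogue of Lemma~\ref{l:const}. Let $v\in{\rm C}^\infty(M')$ and $\hat v(x,\tau)=\varrho(\tau-\frac12)v(x)$. Assume that the graph of no $1$-periodic orbit of $\mathcal H_F$ meets $\supp\hat v$. By compactness, the same is true for $\mathcal H'+\sigma\hat v$ whenever $|\sigma|<\sigma_0$ and $\mathcal H'$ is ${\rm C}^2$-close to $\mathcal H_F$. Take $\mathcal H'$ nondegenerate. Then all the Hamiltonians $\mathcal H'+\sigma\hat v$ have the same $1$-periodic orbits, with the same linearizations and the same actions. By (s3) and continuity, $c(\mathcal H'+\sigma\hat v)$ does not depend on $\sigma$. Letting $\mathcal H'\to\mathcal H_F$, we get $\fc(F+\sigma v)=\fc(F)$ for $|\sigma|<\sigma_0$.

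\step3 Define $a(i,s)$ and $E_i$ as in the proof of Proposition~\ref{p:finite}. Fix $i$, and let $f=-T\eta$ with $T\leq\e R$. Let $V_1,\dots,V_l$ be those lifts of the $r$-ball supporting $\chi_i$ which meet the ball of radius $R$ about $x_0$. Let $\tilde\chi$ equal $\chi_i$ on their union and $0$ elsewhere, so that $\tilde\chi\geq\chi_i-\eta$. The concentric balls of radius $3r$ are disjoint. So there is a smooth $\tilde f$ with $|\tilde f-f|\leq C\e$ which is constant on each concentric ball $V'_j$ of radius $2r$. Put
\[
F_s=\tilde f+g_{a(i,0)}+s\tilde\chi .
\]
On $V'_j$, the function $F_s$ equals $g_{a(i,s)}$ plus a constant, and its flow has speed less than $r$.

Suppose that a $1$-periodic orbit of $\mathcal H_{F_s}$ meets $V_j$ during the second half of its period. Then that half stays in $V'_j$, and the first half stays where $H'=H$. The orbit lies in the embedded ball, and it gives a fixed point of $\phi_{a(i,s)}\circ\phi^H$ within distance $2R$ of $x_0$. So $s\in E_i$.

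By Step 2, the $1$-Lipschitz function $s\mapsto\fc(F_s)$ is therefore locally constant outside $E_i$. It follows that
\[
\fc\big(f+g_{a(i,t)}-t\eta\big)\leq\fc\big(f+g_{a(i,0)}\big)+|E_i|+C\e .
\]

\step4 Put $\gamma(T)=\fc(-T\eta+g_a)$. Adding the last inequalities over $i$, with $f=-(T+(i-1)t)\eta$, gives \eqref{e:loop} with last term $Cm\e$. Choose $\e$ so that $Cm\e\leq t/4$. Sum over $\lfloor\e R/(mt)\rfloor$ values of $T$ and use \eqref{e:bounds2}. We get $\sum_i|E_i|\geq t/2$ once $R$ exceeds a threshold which does not depend on $x_0$. As before, $|G|\geq|K|/(m2^{m+1})$.

Since $\widetilde M$ is unbounded, $x_0$ can be taken arbitrarily far from a base point. The density argument in the proof of Theorem~\ref{t:det} now gives the first assertion. The second follows from Fubini's theorem and the invariance of the law. \qed

\section{Appendix. A stationary Hamiltonian without periodic orbits}

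We prove Proposition~\ref{p:example}. It suffices to construct a stationary ergodic $h:\bR^2\to\bR$, bounded together with all its derivatives, which has no critical point. A closed orbit of a planar flow encloses a rest point, so $H(q,p)=h(q_1,p_1)$ is then as required. We use the uniform spanning tree together with its dual, as H\"aggstr\"om and Mester \cite{HM} did to obtain coexisting infinite clusters.

\step1 Let $\mathcal T$ be the uniform spanning tree of the square lattice with vertex set $(2\bZ)^2$. Let $\mathcal T^*$ be its dual, with vertex set $(2\bZ+1)^2$. The law is invariant and ergodic under $(2\bZ)^2$, and almost surely both trees have one end \cite{Pe,BLPS}. Every other point of $\bZ^2$ is the midpoint of an edge of exactly one of the trees. After subdividing edges, the two trees thus partition $\bZ^2$.

For $y\in\bZ^2$, let $y^+$ be the next point on the ray from $y$ to the end of its tree. Let $N(y)<\infty$ be the number of points whose rays contain $y$, including $y$ itself. Set
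\[
v(y)=\pm\frac{N(y)}{N(y)+1},
\]
with the sign $+$ on $\mathcal T$ and $-$ on $\mathcal T^*$. At a vertex $y\in(2\bZ)^2$, the value $v(y^+)$ is larger than $v(y)$, and the values at the other three neighbors are smaller. At a dual vertex these inequalities are reversed. This has three consequences.
\begin{itemize}
\item[(a)] Neighboring points of $\bZ^2$ have different values.
\item[(b)] We have $v(y-e_y)<v(y)<v(y+e_y)$, where $e_y=y^+-y$ on $\mathcal T$ and $e_y=y-y^+$ on $\mathcal T^*$.
\item[(c)] Every unit square has two parallel sides along which $v$ increases in the same direction.
\end{itemize}
To see (c), note that the square has a primal vertex $y_0$ and a dual vertex $y_1$ at opposite corners. Orient all four sides from $y_1$ towards $y_0$. Then $v$ increases along every side, except possibly $[y_0,y_0^+]$ and $[y_1,y_1^+]$. If both are sides of the square they are parallel, because $y_0^+\neq y_1^+$. So the two sides in one of the directions are not exceptional.

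\step2 Let $\varphi$ be a smooth even function supported in $[-1,1]$, with $\varphi(s)+\varphi(1-s)=1$ and $\varphi'(s)<0$ for $0<s<1$. Put
\[
h_0(x)=\sum_{y\in\bZ^2}v(y)\,\varphi(x_1-y_1)\,\varphi(x_2-y_2).
\]
On a unit square, $\partial_jh_0$ is a convex combination of the increments of $v$ along the two sides in direction $j$, multiplied by a nonnegative factor. The factor is positive when $x_j\notin\bZ$. By (a) and (c), $h_0$ has no critical point outside $\bZ^2$.

We claim that $\nabla h_0(x)$ is not a negative multiple of $e_y$ when $|x-y|_\infty<1$. By symmetry assume that $e_y=(1,0)$. If $x_2=y_2$, then $\partial_1h_0(x)\geq0$ by (b). Otherwise consider a unit square containing $x$ and having $y$ as a corner. If (c) holds for its vertical sides, then $\partial_2h_0(x)\neq0$. If not, (c) holds for its horizontal sides, and $v$ increases along both by (b). So $\partial_1h_0(x)\geq0$, which proves the claim.

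\step3 Let $\zeta$ be smooth, equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$. Define
\[
h(x)=h_0(x)+\sum_{y\in\bZ^2}\kappa_y\,\zeta(x-y)\,e_y\cdot(x-y).
\]
Here $\kappa_y$ is the largest number in $\{1,\frac12,\frac14,\dots\}$ for which $h$ has no critical point in the annulus $\frac18\leq|x-y|\leq\frac14$. It exists because $h_0$ has none there. For $|x-y|<\frac18$ we have $\nabla h=\nabla h_0+\kappa_ye_y$, which is nonzero by the claim.

Thus $h$ has no critical point, and $h$ and all its derivatives have deterministic bounds. Translating $h$ by an independent uniform point of $[0,2)^2$ makes it stationary and ergodic under $\bR^2$. \qed

\end{document}
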